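\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\title[A short proof of sharp Steklov bounds]{A short proof of the sharp upper bounds for the Steklov eigenvalues of warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brisson, Colbois, Girouard and Gittins found sharp upper bounds for the Steklov eigenvalues of a warped product $\Omega\times_h\Sigma$ whose fiber has dimension $n\geq 2$. We give a short proof of their theorem, strict inequalities included, which does not separate variables. Each upper bound comes from a single trial function, and both sharpness statements come from one elementary lemma on increasing energies.
\end{abstract}

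\maketitle

\section{Introduction}

Throughout this paper, the base $(\Omega,g_\Omega)$ and the fiber $(\Sigma,g_\Sigma)$ are compact connected Riemannian manifolds, of dimensions $d\geq1$ and $n\geq 2$. The base has a smooth nonempty boundary and the fiber has no boundary. A warping function is a positive function $h\in C^\infty(\Omega)$. It determines the metric
\[
g_h=g_\Omega+h^2g_\Sigma
\]
on $M=\Omega\times\Sigma$, and we write $M_h=\Omega\times_h\Sigma$ for $(M,g_h)$. The Steklov problem
\[
\begin{cases}
\Delta_{g_h}u=0&\text{in }M,\\
\partial_\nu u=\sigma u&\text{on }\partial M,
\end{cases}
\]
where $\nu$ is the outward unit normal, has eigenvalues
\[
0=\sigma_0(M_h)<\sigma_1(M_h)\leq\sigma_2(M_h)\leq\cdots\nearrow+\infty.
\]
Background can be found in \cite{LMP,CGGS}. We denote the Laplace eigenvalues of $\Sigma$ by $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$.

How large can $\sigma_k(M_h)$ be if the boundary metric is fixed by the condition $h=1$ on $\partial\Omega$? When $\Omega$ is an interval, Colbois, El Soufi and Girouard \cite{CEG} showed that there is no upper bound for $n\geq3$, and Brisson and Colbois \cite{BC} found the optimal bound for $n=2$. Warped products with large eigenvalues also appear in \cite{GP}. For an arbitrary base, the answer is due to Brisson, Colbois, Girouard and Gittins.

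\begin{theorem}[{\cite[Theorem 1.1]{BCGG}}]\label{thm:sup}
For every $k\geq1$,
\[
\sup\{\sigma_k(M_h)\,:\,h=1\text{ on }\partial\Omega\}=
\begin{cases}
\lambda_k|\Omega|/|\partial\Omega|&\text{if }n=2,\\
+\infty&\text{if }n\geq3.
\end{cases}
\]
\end{theorem}

The same authors and Lagac\'e-Taylor \cite{BCGGL} have since revisited the proof. They also treat one-dimensional fibers, which are not considered here.

\subsection{Main result}
Theorem \ref{thm:sup} follows from the main theorem of \cite{BCGG}, of which we give a new proof. A constant $C>0$ is regarded as a warping function, so that $M_C$ is a Riemannian product.

\begin{theorem}[{\cite[Theorem 1.2]{BCGG}}]\label{thm:main}
Let $k\geq1$ and $C\geq1$.
\begin{enumerate}
\item[(i)] Every warping function $h$ satisfies
\begin{equation}\label{eq:general}
\sigma_k(M_h)<\lambda_k\frac{\int_\Omega h^{n-2}\,dV_\Omega}{\int_{\partial\Omega}h^n\,dA_{\partial\Omega}}.
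\end{equation}
\item[(ii)] If $h=1$ on $\partial\Omega$, $h\leq C$ and $h\not\equiv C$, then
\begin{equation}\label{eq:double}
\sigma_k(M_h)<C^n\sigma_k(M_C)<C^{n-2}\frac{\lambda_k|\Omega|}{|\partial\Omega|}.
\end{equation}
\item[(iii)] Both bounds in \eqref{eq:double} are sharp:
\begin{gather}
\sup\{\sigma_k(M_h)\,:\,h\leq C,\ h=1\text{ on }\partial\Omega\}=C^n\sigma_k(M_C),\label{eq:sharp}\\
\lim_{C\to\infty}C^2\sigma_k(M_C)=\frac{\lambda_k|\Omega|}{|\partial\Omega|}.\label{eq:limit}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{rem}
The condition $h\not\equiv C$ is not written in \cite{BCGG}. It is automatic for $C>1$. It excludes only the case $h\equiv C=1$, in which the first two terms of \eqref{eq:double} are the same number.
\end{rem}

\subsection{Comparison with earlier proofs}
Both \cite{BCGG} and \cite{BCGGL} begin by splitting the spectrum of $M_h$ into the spectra of infinitely many auxiliary problems on $\Omega$. To obtain \eqref{eq:limit}, they differentiate an eigenvalue and its eigenfunction with respect to a parameter, and then determine the order of the auxiliary eigenvalues for large $C$. Identity \eqref{eq:sharp} needs a separate and longer argument. In \cite{BCGG}, the metric is made cylindrical near the boundary, a collar is removed, and eigenfunctions are compared through quasi-isometries and two almost orthogonality lemmas. In \cite{BCGGL}, constant warping functions are approximated by means of a continuity result \cite[Proposition 3.1]{BCGGL}, proved in three steps by taking limits of eigenfunctions and of their weak equations. Its authors mention that a more direct argument might exist. That proposition covers sequences which are not monotone, a generality that Theorem \ref{thm:main} does not require.

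We work on $M$ itself, where \eqref{eq:sharp} and \eqref{eq:limit} have the same form: each concerns an increasing sequence of energies on a fixed space. We impose the $k$ orthogonality conditions of the \emph{limit} problem from the start. It is then enough to take the weak limit of one sequence of functions, and this limit does not have to solve any equation. None of the steps listed above is needed.

The tools are classical. Lemma \ref{lem:limit} is a version of the compactness argument behind the monotone convergence of quadratic forms and of their eigenvalues; see Kato \cite[Chapter VIII]{Ka}, Simon \cite{Si} and Weidmann \cite{We}. For the use of forms to prove convergence of Dirichlet-to-Neumann operators, see \cite{AEKS}. We do not rely on any of these convergence theorems. The trial functions for \eqref{eq:general} and the pointwise comparison of energies for \eqref{eq:double} are those of \cite{BC,BCGG}, written on $M$ instead of $\Omega$.

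\section*{Plan of the paper}
Section \ref{sec:prelim} recalls the variational principle and proves two lemmas, one for strictness and one for sharpness. Theorems \ref{thm:main} and \ref{thm:sup} are deduced in Section \ref{sec:proofs}.

\section{Preliminary material}\label{sec:prelim}

The index $k\geq1$ is fixed from now on. Norms and integrals on $M$ and $\partial M$ refer to the product metric $g_\Omega+g_\Sigma$, and functions on $\Omega$ or on $\Sigma$ are also viewed as functions on $M$. We let $\phi_0,\phi_1,\dots$ be orthonormal eigenfunctions on $\Sigma$ for $\lambda_0,\lambda_1,\dots$.

\subsection{The variational principle}
For $u\in H:=W^{1,2}(M)$, split $du=d_\Omega u+d_\Sigma u$ along the two factors. The Dirichlet energy of $u$ on $M_h$ and its squared norm in $L^2(\partial M_h)$ are
\[
E_h(u)=\int_M\bigl(h^n|d_\Omega u|^2+h^{n-2}|d_\Sigma u|^2\bigr),
\qquad
B_h(u)=\int_{\partial M}h^nu^2.
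\]
Since $n\geq2$, the energy $E_h$ is nondecreasing in $h$. When $h\equiv1$ we simply write $E$ and $B$. Thus $B_C=C^nB$, and $B_h=B$ whenever $h=1$ on $\partial\Omega$. It is standard that the trace map $H\to L^2(\partial M)$ is compact and that $(E+B)^{1/2}$ is an equivalent norm on $H$.

Choose eigenfunctions $e_0,e_1,\dots$ for $\sigma_0(M_h),\sigma_1(M_h),\dots$ whose traces form an orthonormal basis of $L^2(\partial M_h)$; see \cite[Chapter 7]{LMP}. Let $c_i$ be the coefficients of the trace of $u\in H$ in this basis, and let $w$ be $u$ minus the harmonic extension of its trace to $M_h$. Then
\[
B_h(u)=\sum_ic_i^2,\qquad E_h(u)=E_h(w)+\sum_i\sigma_i(M_h)\,c_i^2.
\]
The space $S_h:=\operatorname{span}(e_0,\dots,e_k)$ has dimension $k+1$, and its nonzero elements have nonzero trace. The space $V_h:=\{u\in H:c_0=\dots=c_{k-1}=0\}$ is closed and has codimension $k$. The expansion above gives Rayleigh's principle:
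\begin{equation}\label{eq:rayleigh}
E_h\leq\sigma_k(M_h)B_h\ \text{ on }S_h,
\qquad
E_h\geq\sigma_k(M_h)B_h\ \text{ on }V_h,
\end{equation}
and a nonzero $u\in V_h$ for which equality holds is an eigenfunction for $\sigma_k(M_h)$. All our trial functions come from the fact that a subspace of dimension $k+1$ and a subspace of codimension $k$ have a nonzero element in common.

\subsection{A criterion for strict inequality}

\begin{lemma}\label{lem:strict}
Let $u\in V_h$ be nonzero. If $d_\Omega u=0$ on $U\times\Sigma$ for some nonempty open set $U\subset\Omega$, then $E_h(u)>\sigma_k(M_h)B_h(u)$.
\end{lemma}

\begin{proof}
Otherwise $u$ is an eigenfunction for $\sigma_k(M_h)>0$, so that $\partial_\nu u\not\equiv0$. If $U\supset\partial\Omega$ this is already a contradiction, because $\partial_\nu u=d_\Omega u(\nu)$.

For general $U$, we have $0=\Delta_{g_h}u=h^{-2}\Delta_\Sigma u$ on $U\times\Sigma$. As $\Sigma$ is closed, $d_\Sigma u$ also vanishes there. By unique continuation \cite{Ar}, a harmonic function on a connected Riemannian manifold which is constant on a nonempty open set is constant. This again contradicts $\partial_\nu u\not\equiv0$.
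\end{proof}

The second paragraph of this proof is needed only for the strictness of the first inequality in \eqref{eq:double} when $C=1$.

\subsection{Increasing energies}

\begin{lemma}\label{lem:limit}
Let $E\leq Q_1\leq Q_2\leq\cdots$ be continuous quadratic forms on $H$ and let $s\geq0$. Suppose that for each $j$ we have $Q_j\leq sB$ on some subspace of dimension $k+1$. Then every closed subspace $V\subset H$ of codimension $k$ contains a function $u$ such that
\[
B(u)=1\qquad\text{and}\qquad Q_j(u)\leq s\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
For each $j$, counting dimensions gives a nonzero $u_j\in V$ with $Q_j(u_j)\leq sB(u_j)$. Since
\[
0<E(u_j)+B(u_j)\leq(s+1)B(u_j),
\]
we can normalise by $B(u_j)=1$, and the sequence $(u_j)$ is then bounded in $H$. A subsequence converges weakly to some $u\in V$, and $B(u)=1$ because the trace is compact. For each $i$, the set $\{Q_i\leq s\}$ is closed and convex, hence weakly closed. It contains $u_j$ for all $j\geq i$, so it contains $u$.
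\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
We take the four statements in order.

\begin{proof}[Proof of Inequality \eqref{eq:general}]
Choose a nonzero $\phi\in\operatorname{span}(\phi_0,\dots,\phi_k)\cap V_h$. Since $d_\Omega\phi=0$ on $M$, Lemma \ref{lem:strict} gives
\[
\sigma_k(M_h)<\frac{E_h(\phi)}{B_h(\phi)}
=\frac{\int_\Sigma|d\phi|^2}{\int_\Sigma\phi^2}\cdot\frac{\int_\Omega h^{n-2}}{\int_{\partial\Omega}h^n}
\leq\lambda_k\frac{\int_\Omega h^{n-2}}{\int_{\partial\Omega}h^n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Inequality \eqref{eq:double}]
The second inequality is \eqref{eq:general} for the constant function $C$, multiplied by $C^n$. For the first, let $h\leq C$ with $h=1$ on $\partial\Omega$, and choose $u\in S_C\cap V_h$ with $B(u)=1$. By \eqref{eq:rayleigh},
\begin{equation}\label{eq:chain}
\sigma_k(M_h)\leq E_h(u)\leq E_C(u)\leq C^n\sigma_k(M_C).
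\end{equation}
If the middle inequality is an equality, then $d_\Omega u=0$ on $\{h<C\}\times\Sigma$. When $h\not\equiv C$, Lemma \ref{lem:strict} then makes the first inequality strict.
\end{proof}

\begin{proof}[Proof of Identity \eqref{eq:sharp}]
Call the supremum $s$. By \eqref{eq:chain}, $s\leq C^n\sigma_k(M_C)$. Take $\rho\in C^\infty(\Omega)$ which is zero on $\partial\Omega$ and positive in the interior, and set
\[
h_j=C-(C-1)e^{-j\rho}.
\]
Then $1\leq h_1\leq h_2\leq\dots\leq C$, with $h_j=1$ on $\partial\Omega$ and $h_j\to C$ in the interior. By \eqref{eq:rayleigh} and the definition of $s$, we have $E_{h_j}\leq sB$ on $S_{h_j}$. Lemma \ref{lem:limit}, applied to $Q_j=E_{h_j}$, gives $u\in V_C$ with $B(u)=1$ and $E_{h_j}(u)\leq s$ for all $j$. By \eqref{eq:rayleigh} and monotone convergence of the integrals,
\[
C^n\sigma_k(M_C)\leq E_C(u)=\lim_{j\to\infty}E_{h_j}(u)\leq s.\qedhere
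\]
\end{proof}

\begin{proof}[Proof of Identity \eqref{eq:limit}]
By \eqref{eq:general}, $C^2\sigma_k(M_C)<\lambda_k|\Omega|/|\partial\Omega|$ for all $C$. So if \eqref{eq:limit} fails, there are a number $s<\lambda_k|\Omega|/|\partial\Omega|$ and a sequence $1\leq C_j\nearrow\infty$ with $C_j^2\sigma_k(M_{C_j})\leq s$. The forms
\[
Q_j(u):=C_j^{2-n}E_{C_j}(u)=\int_M\bigl(C_j^2|d_\Omega u|^2+|d_\Sigma u|^2\bigr)
\]
satisfy $E\leq Q_j\leq Q_{j+1}$, and $Q_j\leq sB$ on $S_{C_j}$ by \eqref{eq:rayleigh}. Lemma \ref{lem:limit} gives $u\in H$, orthogonal to $\phi_0,\dots,\phi_{k-1}$ in $L^2(\partial M)$, with $B(u)=1$ and $Q_j(u)\leq s$ for all $j$.

Since $C_j\to\infty$, this forces $d_\Omega u=0$. As $\Omega$ is connected, $u$ is a function $\phi\in W^{1,2}(\Sigma)$ of the fiber variable alone. It is orthogonal to $\phi_0,\dots,\phi_{k-1}$ in $L^2(\Sigma)$, and $|\partial\Omega|\int_\Sigma\phi^2=1$. Therefore
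\[
s\geq Q_1(u)=|\Omega|\int_\Sigma|d\phi|^2\geq\lambda_k|\Omega|\int_\Sigma\phi^2=\frac{\lambda_k|\Omega|}{|\partial\Omega|},
\]
which contradicts the choice of $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sup}}
Every warping function is bounded, so by \eqref{eq:sharp} the supremum in question equals
\[
\sup_{C\geq1}\ C^{n-2}\cdot C^2\sigma_k(M_C).
\]
By \eqref{eq:general} and \eqref{eq:limit}, the factor $C^2\sigma_k(M_C)$ stays below the positive number $\lambda_k|\Omega|/|\partial\Omega|$ and tends to it as $C\to\infty$. The supremum is therefore this number if $n=2$, and $+\infty$ if $n\geq3$.\qed

\end{document}
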